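\documentclass[11pt]{article}
\usepackage{amsthm, amsmath, amssymb, bm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}

\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}

\title{A short proof that the fan has maximum spectral radius among outerplanar 3-uniform hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Ellingham, Lu and Wang: for large $n$, the fan hypergraph, whose shadow is $K_1+P_{n-1}$, is the only $n$-vertex outerplanar $3$-uniform hypergraph of maximum spectral radius. The proof compares an extremal hypergraph with two others. One is obtained by contracting an edge of the shadow, and the other by moving a piece of the shadow to a new place. No asymptotic estimates are needed, and the argument works for every $n\ge 94$.
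\end{abstract}

\section{Introduction}

A graph is \emph{outerplanar} if it has a plane embedding with every vertex on the boundary of the unbounded face. Cvetkovi\'c and Rowlinson \cite{CR} conjectured that $K_1+P_{n-1}$, a path together with a vertex joined to all of it, has the largest adjacency eigenvalue among outerplanar graphs on $n$ vertices. Tait and Tobin \cite{TT} proved this for large $n$, and Lin and Ning \cite{LN} proved it for all $n\ne 6$. Ellingham, Lu and Wang \cite{ELW} established the analogue for $3$-uniform hypergraphs, which is our subject here.

The \emph{shadow} $\partial(\cH)$ of a $3$-uniform hypergraph $\cH$ is the graph on $V(\cH)$ in which two vertices are adjacent when some hyperedge contains both. As in \cite{ELW}, we call $\cH$ \emph{outerplanar} if, in some outerplanar embedding of $\partial(\cH)$, each hyperedge is the vertex set of a bounded triangular face. The \emph{fan hypergraph} $\cF_n$ has as its hyperedges the $n-2$ triangles of $K_1+P_{n-1}$.

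The \emph{spectral radius} $\lambda(\cH)$ is the largest modulus of an eigenvalue of the adjacency tensor of $\cH$. We use only its variational description \cite{CD,Qi},
\[
\lambda(\cH)=\max_{\bm{x}\ge \bm{0},\ \bm{x}\ne\bm{0}}\frac{P_\cH(\bm{x})}{\norm{\bm{x}}_3^3},
\qquad\text{where}\quad
P_\cH(\bm{x})=3\sum_{\{u,v,w\}\in E(\cH)}x_ux_vx_w
\]
and $\norm{\bm{x}}_3^3=\sum_v x_v^3$. A vector attaining this maximum is a \emph{Perron vector}. If $\cH$ is connected, then every Perron vector is strictly positive and satisfies the \emph{eigenequation}
\[
\lambda(\cH)\,x_v^2=\sum_{\{v,a,b\}\in E(\cH)}x_ax_b\qquad\text{for each } v\in V(\cH).
\]
This is part of the Perron--Frobenius theorem for hypergraphs \cite{CD}, and it is also quick to check. If some entries were zero, a hyperedge would contain both a zero and a positive entry. Raising all zero entries to a small $\varepsilon$ would then add at least a positive constant times $\varepsilon^2$ to the numerator and only $O(\varepsilon^3)$ to the denominator. Once $\bm{x}$ is positive, the eigenequation says that the gradient of the quotient vanishes.

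We prove the theorem of Ellingham, Lu and Wang with an explicit bound in place of ``large enough $n$''. We do not claim that this bound is the best possible.

\begin{theorem}\label{thm:outer}
Let $n\ge 94$. Up to isomorphism, $\cF_n$ is the only outerplanar $3$-uniform hypergraph on $n$ vertices with maximum spectral radius.
\end{theorem}

We know of two earlier proofs. The one in \cite{ELW} repeatedly expands the eigenequation and counts coefficients in second neighborhoods. It shows that one vertex has degree $n-O(n^{2/3})$ and that all other Perron entries are $O(n^{-1/3})$ times the largest. More recently, Liu and O \cite{LO} extended the theorem to every uniformity, and also settled the planar conjecture posed in \cite{ELW}. Their proof uses a stability argument to place almost all faces at one vertex, followed by a comparison with the fan. Thus both proofs first show that an extremal hypergraph is close to $\cF_n$.

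Our proof omits that stage. We only need to control the Perron entries at the \emph{neighbors} of a vertex with the largest entry, and a single edge contraction does this (Lemma~\ref{lem:nbr}). This use of contraction is the new step. Several other ingredients come from \cite{ELW}: the reduction to triangulations, the test vector in Lemma~\ref{lem:lower}, and the lower bound $1/\lambda$ in Lemma~\ref{lem:nbr}, which is proved there for one particular neighbor. Our last step extends the move in \cite[Lemma~3]{ELW} from the first edge of the link to an arbitrary edge. The general device of transferring hyperedges to a vertex with a larger Perron entry appears in the work of Li, Shao and Qi \cite{LSQ}. All the steps we borrow are proved below.

\section{Proof of Theorem \ref{thm:outer}}

We use the following standard facts. Outerplanar graphs contain no $K_4$, and they remain outerplanar when edges are deleted or contracted. Every outerplanar graph on at least three vertices is a spanning subgraph of a \emph{triangulated polygon}, whose edges are the \emph{sides} of the polygon and a maximal set of noncrossing \emph{diagonals}. A side lies in one triangle and a diagonal lies in two.

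In an outerplanar embedding, a triangle encloses no vertex, so it bounds a face. Hence a $3$-uniform hypergraph is outerplanar if and only if its shadow is. In particular, the triangles of a triangulated polygon $G$ form a connected outerplanar hypergraph, which we denote by $\cT(G)$.

Fix $n\ge 94$. Let $\cH$ have maximum spectral radius $\lambda$ among outerplanar $3$-uniform hypergraphs on $n$ vertices, and let $\bm{x}$ be a Perron vector of $\cH$. Since isolated vertices may be added, every outerplanar $3$-uniform hypergraph $\cH'$ on \emph{at most} $n$ vertices satisfies
\begin{equation}\label{eq:max}
P_{\cH'}(\bm{y})\le\lambda\norm{\bm{y}}_3^3\qquad\text{for all }\bm{y}\ge\bm{0}.
\end{equation}
Extend $\partial(\cH)$ to a triangulated polygon $G$ on $V(\cH)$. Then
$\lambda\norm{\bm{x}}_3^3=P_\cH(\bm{x})\le P_{\cT(G)}(\bm{x})\le\lambda\norm{\bm{x}}_3^3$.
So $\bm{x}$ is a Perron vector of $\cT(G)$ and is therefore positive. The equality $P_\cH(\bm{x})=P_{\cT(G)}(\bm{x})$ now forces $\cH=\cT(G)$.

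\begin{lemma}\label{lem:lower}
$\lambda>64/9$.
\end{lemma}

\begin{proof}
In $\cF_n$, give weight $((n-1)/2)^{1/3}$ to the center and weight $1$ to every other vertex. Then \eqref{eq:max} gives
\[
\lambda^3\ge\frac{4(n-2)^3}{(n-1)^2}>4(n-4)\ge 360>\left(\frac{64}{9}\right)^3.\qedhere
\]
\end{proof}

Scale $\bm{x}$ so that its largest entry is $1$, and choose a vertex $v_0$ with $x_{v_0}=1$. Let $N$ be the set of neighbors of $v_0$ in $G$.

\begin{lemma}\label{lem:nbr}
Every $v\in N$ satisfies $1/\lambda\le x_v<1/\sqrt{\lambda}$.
\end{lemma}

\begin{proof}
Let $w\in N$ have the smallest entry in $N$. It lies in a hyperedge $\{v_0,w,w'\}$ with $w'\in N$, so its eigenequation gives $\lambda x_w^2\ge x_{w'}\ge x_w$. This proves the lower bound.

Now let $u\in N$ have the largest entry in $N$, and put $\beta=x_u\le 1$. Let $L$ be the set of pairs $ab$ such that $\{u,a,b\}\in E(\cH)$ and $v_0\notin\{a,b\}$. At most two hyperedges contain both $u$ and $v_0$, and their third vertices lie in $N$. The eigenequation at $u$ therefore gives
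\begin{equation}\label{eq:link}
\sum_{ab\in L}x_ax_b\ge\lambda\beta^2-2\beta .
\end{equation}

Form $\cH'$ by deleting $u$ and the hyperedges containing it, and adding $\{v_0,a,b\}$ for each $ab\in L$. The added hyperedges are new, since otherwise $v_0,u,a,b$ would span a $K_4$ in $G$. The shadow of $\cH'$ is a subgraph of the graph obtained from $G$ by contracting $v_0u$, so $\cH'$ is outerplanar.

Let $\bm{y}$ be the restriction of $\bm{x}$ to $V(\cH')$. By the eigenequation at $u$, the deleted hyperedges contribute $3\lambda\beta^3$ to $P_\cH(\bm{x})=\lambda\norm{\bm{x}}_3^3$. Hence \eqref{eq:link} and \eqref{eq:max} yield
\[
\lambda\norm{\bm{x}}_3^3-3\lambda\beta^3+3(\lambda\beta^2-2\beta)
\le P_{\cH'}(\bm{y})
\le\lambda\bigl(\norm{\bm{x}}_3^3-\beta^3\bigr),
\]
which simplifies to
\[
\lambda\beta(3-2\beta)\le 6 .
\]
The function $z\mapsto\lambda z(3-2z)$ is concave. Its values at $z=1/\sqrt\lambda$ and $z=1$ are $3\sqrt\lambda-2$ and $\lambda$, and both exceed $6$ by Lemma~\ref{lem:lower}. So $\beta$ does not lie in $[1/\sqrt\lambda,\,1]$, and thus $\beta<1/\sqrt\lambda$.
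\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:outer}]
List $N$ as $v_1,\dots,v_d$ in order around $v_0$, so that $v_1v_2\cdots v_d$ is a path and $v_0v_1$, $v_0v_d$ are sides of $G$. If every edge of this path is a side, then $v_0v_1\cdots v_d$ is the whole polygon and $\cH\cong\cF_n$. Suppose instead that some edge $st$ of the path is a diagonal. It cuts $G$ into two triangulated polygons $G_0$ and $G_1$ with common side $st$, where $v_0\in V(G_0)$.

Let $\{s,t,q\}$ be the triangle of $G_1$ on $st$. Let $A$ be the sum of $x_ax_b$ over the other triangles of $G_1$ of the form $\{s,a,b\}$, and let $B$ be the corresponding sum for $t$. Exchanging the names $s$ and $t$ if necessary, we may assume that $A\ge B$.

Detach $G_1$ from $G_0$ and glue it back along the side $v_0v_1$ of $G_0$, reflecting it if necessary, so that within $G_1$ the vertex $s$ is replaced by $v_0$ and the vertex $t$ by $v_1$. The result is a triangulated polygon $G'$ on $V(G)$. Only the triangles of $G_1$ containing $s$ or $t$ have changed, so
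\[
\tfrac13\bigl(P_{\cT(G')}(\bm{x})-P_\cH(\bm{x})\bigr)
=(x_{v_1}-x_sx_t)\,x_q+(1-x_s)A+(x_{v_1}-x_t)B .
\]
Since $v_1,s,t\in N$, Lemma~\ref{lem:nbr} gives $x_{v_1}\ge 1/\lambda>x_sx_t$, so the first term is positive. It also gives $x_s+x_t<2/\sqrt\lambda<1$, so the other two terms sum to at least $(1-x_s-x_t)A\ge 0$. Therefore $P_{\cT(G')}(\bm{x})>P_\cH(\bm{x})=\lambda\norm{\bm{x}}_3^3$, contradicting \eqref{eq:max}. Hence $\cH\cong\cF_n$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{CD}
J.~Cooper and A.~Dutle, Spectra of uniform hypergraphs, \emph{Linear Algebra Appl.} 436 (2012), 3268--3292.

\bibitem{CR}
D.~Cvetkovi\'c and P.~Rowlinson, The largest eigenvalue of a graph: a survey, \emph{Linear Multilinear Algebra} 28 (1990), 3--33.

\bibitem{ELW}
M.~N.~Ellingham, L.~Lu and Z.~Wang, Maximum spectral radius of outerplanar 3-uniform hypergraphs, arXiv:2010.04624.

\bibitem{LSQ}
H.~Li, J.~Shao and L.~Qi, The extremal spectral radii of $k$-uniform supertrees, arXiv:1405.7257.

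\bibitem{LN}
H.~Lin and B.~Ning, A complete solution to the Cvetkovi\'c--Rowlinson conjecture, \emph{J. Graph Theory} 97 (2021), 441--450.

\bibitem{LO}
P.~Liu and S.~O, The maximum spectral radius of outerplanar and planar $k$-uniform hypergraphs, arXiv:2609.10660.

\bibitem{Qi}
L.~Qi, Symmetric nonnegative tensors and copositive tensors, \emph{Linear Algebra Appl.} 439 (2013), 228--238.

\bibitem{TT}
M.~Tait and J.~Tobin, Three conjectures in extremal spectral graph theory, \emph{J. Combin. Theory Ser. B} 126 (2017), 137--161.

\end{thebibliography}

\end{document}
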